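\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\copair}{\mathrm{copair}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lp}[1]{{[}\,#1\,{]}}
\newcommand{\xto}[1]{\xrightarrow{\ #1\ }}
\newcommand{\cut}{\,|\,}

\title[A short proof of Riemann-Roch in monoidal 2-categories]{A short proof of the Riemann-Roch theorem\\ in monoidal 2-categories}
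\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Ponto proved a Riemann-Roch theorem for 2-dualizable 0-cells in an arbitrary symmetric monoidal bicategory. It generalizes theorems of Shklyarov and Petit about dg-algebras.

We give a short, direct proof in the same generality. One cusp flip on each side of the formula turns the two sides into the same composite, with two counits applied in opposite orders. These counits commute. The proof uses neither multiplicativity nor functoriality of the bicategorical trace.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To find the trace of a product of two matrices there is no need to multiply them: one can pair the first matrix with the transpose of the second. Riemann-Roch theorems for dg-algebras make the same assertion about bimodules, with the pairing taking place in Hochschild homology.

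Here is a concrete case. All tensor products are derived. For a smooth and proper dg-$k$-algebra $A$, the complexes $\HH(A)$ and $\HH(A^\op)$ are dual, by means of a copairing and a pairing. An endomorphism $f$ of a perfect $(A,B)$-bimodule has a trace $\tr(f)\colon \HH(A)\to\HH(B)$. An endomorphism $g$ of a $(B,A)$-bimodule can be viewed as an endomorphism $g^\vee$ of an $(A^\op,B^\op)$-bimodule.

\begin{thm}[\cite{CP}; a case of Theorem~\ref{thm:main}]\label{thm:intro}
Let $A$ and $B$ be smooth and proper dg-$k$-algebras, and let $f$ and $g$ be endomorphisms of a perfect $(A,B)$-bimodule $M$ and a perfect $(B,A)$-bimodule $N$. The endomorphism of $\HH(A;M\otimes_BN)$ induced by $f$ and $g$ has trace
\[
k\xto{\copair}\HH(A)\otimes\HH(A^\op)\xto{\tr(f)\otimes\tr(g^\vee)}\HH(B)\otimes\HH(B^\op)\xto{\pair}k .
\]
\end{thm}

The case $A=k$ goes back to Shklyarov \cite{Shk} and Petit \cite{Pet}. Campbell and Ponto \cite{CP} proved the formula in every symmetric monoidal bicategory, so that it also applies to ring spectra and topological Hochschild homology. We reprove their general result (Theorems~\ref{thm:pairing} and~\ref{thm:main}) with the same hypotheses, traces and pairings.

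The proof in \cite{CP} factors a trace into four traces. It then shows that trace respects tensor products, computes the Euler characteristic of the symmetry, and identifies the copairing and pairing with the Euler characteristics of the 1-cells that exhibit duality. The last step takes two full-page diagrams. One can package the earlier steps by saying that trace is a symmetric monoidal functor; see \cite[Theorem 2.14]{HSS}, and \cite[\S1.3]{GRV} for a recent use. That approach gives the formula with the pairing \emph{defined} as an Euler characteristic, and leaves the comparison with the pairing of \cite{CP} to be made.

We need none of these steps, and we never take the shadow of a 1-cell on a tensor product of 0-cells. The argument consists of two identities (Lemma~\ref{lem:flip}) and the exchange of two counits (Proposition~\ref{prop:exchange}). Beyond elementary facts about duals, we quote only two general results, both to justify the wire notation of \S\ref{sec:monoidal}.

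\begin{rmk}
The ingredients have precedents. Lemma~\ref{lem:flip} is a form of the cusp flip relation in the presentations of bordism bicategories by Schommer-Pries \cite{SP} and Pstr\k{a}gowski \cite{Pst}. Rearranging the critical points on a torus is the method of Ben-Zvi and Nadler for their secondary trace formula \cite{BN}; see also \cite{CPit}. Inserting a zigzag so that two 2-cells can be applied simultaneously is a device from \cite[\S6]{CP}. What appears to be new is that one flip for $A$ and one for $B$ prove the whole Riemann-Roch formula.
\end{rmk}

\subsection{Organization}
Section~\ref{sec:duality} recalls duality for 1-cells and \S\ref{sec:path} outlines the argument. Sections~\ref{sec:monoidal} and~\ref{sec:one} fix notation and recall the shadow and the trace. The proof itself is in \S\ref{sec:two}. In \S\ref{sec:serre} we restate the result using Serre duals.

\section{Duality in bicategories}\label{sec:duality}

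We write composition of 1-cells in diagrammatic order as $\odot$, and $U_A$ for the identity 1-cell of $A$. When we list 2-cells, we list them in the order in which they are applied.

\begin{defn}
A 1-cell $M\in\sB(A,B)$ is \textbf{right dualizable} if there are a 1-cell $M^*\in\sB(B,A)$, a unit $\eta_M\colon U_A\to M\odot M^*$ and a counit $\epsilon_M\colon M^*\odot M\to U_B$ satisfying the triangle identities.
\end{defn}

The following are immediate from the triangle identities.
\begin{enumerate}
\item[(D1)] A composite $M_1\odot M_2$ of right dualizable 1-cells has right dual $M_2^*\odot M_1^*$. The unit is $\eta_{M_1}$ followed by $\eta_{M_2}$, and the counit is $\epsilon_{M_1}$ followed by $\epsilon_{M_2}$.
\item[(D2)] A 2-cell $\phi\colon U_A\to M\odot M^*$ equals $\eta_M$ if $\phi\odot\id$ followed by $\id\odot\epsilon_M$ is $\id_M$. A 2-cell $\psi\colon M^*\odot M\to U_B$ equals $\epsilon_M$ if $\eta_M\odot\id$ followed by $\id\odot\psi$ is $\id_M$.
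\item[(D3)] If $M$ is identified with $U_A$ by an isomorphism, then $\eta_M\colon U_A\to M^*$ and $\epsilon_M\colon M^*\to U_A$ are mutually inverse.
\end{enumerate}

In a symmetric monoidal category, the \textbf{trace} of an endomorphism $h$ of a dualizable object $X$ is the composite of $\eta_X$, $h\otimes\id$, the symmetry, and $\epsilon_X$. It is independent of the choice of dual, and is unchanged when $h$ is conjugated by an isomorphism \cite{PS}.

\section{Path to the main theorem}\label{sec:path}

This section is motivation only. A 2-dualizable 0-cell $A$ comes with 1-cells $c_A$ and $e_A$ that exhibit its dual, and these have right duals of their own. In terms of surfaces, $\eta_{c_A}$ creates a circle, $\epsilon_{e_A}$ removes one, and $\eta_{e_A}$ and $\epsilon_{c_A}$ are saddles.

Each side of the Riemann-Roch formula is a torus. The two sides begin alike and end alike, and in between each has two saddles:
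\[
\eta_{e_B}\text{ then }\epsilon_{c_A}\quad\text{on one side,}\qquad\qquad
\eta_{e_A}\text{ then }\epsilon_{c_B}\quad\text{on the other.}
\]
Up to cusps, the saddles $\eta_e$ and $\epsilon_c$ are the same. Using this for $B$ turns the first side into $\epsilon_{c_B}$ then $\epsilon_{c_A}$. Using it for $A$ turns the second into $\epsilon_{c_A}$ then $\epsilon_{c_B}$. The cusps that the second flip consumes are supplied by the definition of the bicategorical trace, and the cusps left over are the same on both sides.

\section{Monoidal bicategories}\label{sec:monoidal}

Let $\sB$ be a symmetric monoidal bicategory with unit $I$ and symmetry $\Gamma$.

\subsection{Strictification}
Every symmetric monoidal bicategory is equivalent to a quasistrict one \cite[Theorem 2.96]{SP}; see also \cite{Bar,GJO}. An equivalence transports all the data in our theorems and is faithful on 2-cells, so we assume that $\sB$ is quasistrict.

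Thus $\sB$ is a strict 2-category, $\otimes$ is strictly associative and unital, and tensoring with a 0-cell is a strict 2-functor. The 1-cells $\Gamma$ permute tensor factors strictly, and are strictly natural in each variable separately. For $P\in\sB(A,A')$ and $Q\in\sB(B,B')$ there is an invertible interchanger
\[
\Sigma_{P,Q}\colon (P\otimes B)\odot(A'\otimes Q)\to(A\otimes Q)\odot(P\otimes B'),
\]
with these properties:
\begin{enumerate}
\item[(a)] it is natural in $P$ and $Q$ and compatible with tensoring by 0-cells;
\item[(b)] it respects composition in each variable, and is the identity if $P$ or $Q$ is an identity or a symmetry;
\item[(c)] conjugation by $\Gamma$ takes $\Sigma_{P,Q}$ to $\Sigma_{Q,P}^{-1}$.
\end{enumerate}
The category $\sB(I,I)$ is symmetric monoidal, with product $\odot=\otimes$ and symmetry $\Sigma$.

\subsection{Circuit diagrams}
A \textbf{circuit} is a finite directed graph without directed cycles, possibly with ordered loose input and output edges. Its edges (\emph{wires}) are labeled by 0-cells. Each vertex (\emph{box}) is labeled by a 1-cell from the tensor product of its ordered inputs to that of its ordered outputs. An \emph{ordering} is a linear order on the boxes compatible with the wires. It determines a 1-cell: apply the boxes in turn, permuting the wires as necessary.

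A \textbf{site} is a subcircuit, made of boxes and segments of wire, whose contraction to a single box creates no directed cycle. A 2-cell out of the 1-cell of a site can be whiskered to the whole circuit. We call the result a \textbf{move}. The next lemma records the usual rules for such diagrams.

\begin{lem}\label{lem:circuits}
The 1-cell of a circuit is independent of the ordering up to canonical isomorphism. Moves are well defined, and an equation between composites of moves within a site holds in the whole circuit. Moves at disjoint sites commute if both sites can be contracted at once.
\end{lem}

\begin{proof}
If two orderings differ by transposing adjacent boxes, $\Sigma$ gives an isomorphism between their 1-cells. These isomorphisms satisfy the Coxeter relations. Repeating a transposition gives the identity by (c), distant transpositions commute by the interchange law for 2-cells, and the braid relation is naturality of $\Sigma_{P,-}$ with respect to $\Sigma_{Q,R}$, expanded using (b).

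Any two orderings are joined by a sequence of such transpositions. Any word in adjacent transpositions can be reduced by deleting squares and applying commutation and braid relations, and any two reduced words for a permutation are related by commutation and braid relations \cite[Theorem 3.3.1]{BB}. These operations only reorder mutually incomparable boxes, so they stay among orderings. Hence all sequences give the same isomorphism.

An ordering of a site and an ordering of the contracted circuit give an ordering of the whole. By (b), passing a box across the contracted site is the same as passing it across the boxes of the site one at a time. So the canonical isomorphisms are compatible with contraction, and by (a) moves commute with them. The remaining claims are functoriality of whiskering and the interchange law.
\end{proof}

We suppress the canonical isomorphisms from now on. In particular a disjoint union of closed circuits is their product in $\sB(I,I)$, and the symmetry of that category is suppressed. The empty circuit $\varnothing$ is $U_I$.

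Call a site \textbf{thin} if it is one segment of wire, or a chain of boxes each having one input and one output. Contracting it creates no new directed paths. Therefore \emph{a move at a thin site commutes with a move at any disjoint site}.

\section{1-Dualizability}\label{sec:one}

Our circuits are simple enough to be written as words.

\begin{notn}
Wires will be \emph{direct} (labeled $A$ or $B$) or \emph{dual} (labeled $A^\vee$ or $B^\vee$). A box will have one input and one output of the same kind, or one output of each kind, or one input of each kind. So each component of a circuit is an arc or a loop. We walk along it, forwards on direct wires and backwards on dual wires, and write down the boxes we meet. Square brackets enclose loops, whose words are cyclic. A bar marks a position on a wire. Note that $M\odot K$ is written $MK$ on a direct wire, while $N\odot L$ is written $LN$ on a dual wire.
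\end{notn}

\begin{defn}[{\cite[\S5]{CP}}]\label{defn:one}
A 0-cell $A$ is \textbf{1-dualizable} if there are a 0-cell $A^\vee$, 1-cells $c\in\sB(I,A\otimes A^\vee)$ and $e\in\sB(A^\vee\otimes A,I)$, and invertible 2-cells
\[
z\colon U_A\to(c\otimes A)\odot(A\otimes e),\qquad
z'\colon U_{A^\vee}\to(A^\vee\otimes c)\odot(e\otimes A^\vee)
\]
satisfying the swallowtail equations. In words, $z$ inserts $ec$ on a direct wire, $z'$ inserts $ce$ on a dual wire, and the equations are
\begin{equation}\label{eq:swallow}
c\,z=z'c\colon\ c\to cec,\qquad\qquad z\,e=e\,z'\colon\ e\to ece .
\end{equation}
\end{defn}

We fix such \emph{witnesses} for each 0-cell under discussion, and add subscripts when needed.

The \textbf{shadow} of $P\in\sB(A,A)$ is the object
\[
\sh{P}=c_A\odot(P\otimes A^\vee)\odot\Gamma\odot e_A=\lp{c_A\,P\,e_A}
\]
of $\sB(I,I)$. For $M\in\sB(A,B)$ and $K\in\sB(B,A)$, the shadow isomorphism from $\sh{M\odot K}$ to $\sh{K\odot M}$ is
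\begin{equation}\label{eq:theta}
\theta\colon\ \lp{c_A\,M\,K\,e_A}\xto{z_B}\lp{c_A\,M\,e_B\,c_B\,K\,e_A}\xto{z_A^{-1}}\lp{c_B\,K\,M\,e_B}.
\end{equation}
If $M$ is right dualizable, the \textbf{trace} \cite{Pon} of $f\colon M\to M$ is
\begin{equation}\label{eq:trf}
\tr(f)\colon\ \lp{c_A\,e_A}\xto{\eta_M,\ f}\lp{c_A\,M\,M^*e_A}\xto{\theta}\lp{c_B\,M^*M\,e_B}\xto{\epsilon_M}\lp{c_B\,e_B}.
\end{equation}
These are the definitions of \cite[\S5]{CP}. We use only the formulas, and not the axioms of a shadow.

\section{2-Dualizability}\label{sec:two}

\begin{defn}[{\cite[\S6]{CP}}]
A 1-dualizable 0-cell is \textbf{2-dualizable} if $c$ and $e$ are right dualizable.
\end{defn}

The dual $c^*$ has two inputs and $e^*$ has two outputs. Let $u\cut v$ be a position on a direct wire and $r\cut s$ a position on a dual wire, where $u,v,r,s$ stand for the surrounding parts of the circuit. The units and counits are the moves
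\begin{align*}
\eta_c&\colon\ \varnothing\to\lp{c\,c^*}, &
\eta_e&\colon\ u\cut v,\ \ r\cut s\ \to\ u\,e\,s,\ \ r\,e^*v,\\
\epsilon_e&\colon\ \lp{e^*e}\to\varnothing, &
\epsilon_c&\colon\ u\,c^*s,\ \ r\,c\,v\ \to\ u\,v,\ \ r\,s .
\end{align*}
A pair of boxes $c^*,c$ is a site for $\epsilon_c$ when no directed path runs from $c$ to $c^*$.

By (D1), $\sh{U_A}=\lp{c\,e}$ has dual $\lp{e^*c^*}$. The unit and counit are the \textbf{copairing} and the \textbf{pairing}:
\begin{align*}
\copair_A&\colon\ \varnothing\xto{\eta_c}\lp{c\,c^*}\xto{\eta_e}\lp{c\,e}\lp{e^*c^*},\\
\pair_A&\colon\ \lp{c\,e}\lp{e^*c^*}\xto{\epsilon_c}\lp{e^*e}\xto{\epsilon_e}\varnothing .
\end{align*}
Likewise the arc $ce\in\sB(A^\vee,A^\vee)$ has right dual $e^*c^*$. Applying (D3) to $z'$ gives mutually inverse moves on a dual wire:
\begin{align}
w&\colon\ r\cut s\xto{\eta_c,\ \eta_e}r\,e^*c^*c\,e\,s\xto{(z')^{-1}}r\,e^*c^*s,\label{eq:w}\\
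w^{-1}&\colon\ r\,e^*c^*s\xto{z'}r\,c\,e\,e^*c^*s\xto{\epsilon_c,\ \epsilon_e}r\,s .\label{eq:winv}
\end{align}

As in \cite[\S6]{CP}, shadows and traces on $A^\vee$ are formed with $(e^*,c^*,w)$ in place of $(c,e,z)$. So $\sh{U_{A^\vee}}=\lp{e_A^*c_A^*}$. For $N\in\sB(A^\vee,B^\vee)$ and $L\in\sB(B^\vee,A^\vee)$, formula \eqref{eq:theta} becomes
\begin{equation}\label{eq:thetap}
\theta'\colon\ \lp{e_A^*\,c_A^*\,L\,N}\xto{w_B}\lp{e_A^*\,c_A^*\,L\,e_B^*\,c_B^*\,N}\xto{w_A^{-1}}\lp{e_B^*\,c_B^*\,N\,L}.
\end{equation}
If $N$ is right dualizable, the trace of $g\colon N\to N$ is
\begin{equation}\label{eq:trg}
\tr(g)\colon\ \lp{e_A^*\,c_A^*}\xto{\eta_N,\ g}\lp{e_A^*\,c_A^*\,N^*N}\xto{\theta'}\lp{e_B^*\,c_B^*\,N\,N^*}\xto{\epsilon_N}\lp{e_B^*\,c_B^*}.
\end{equation}

All the maps in the theorem are now defined, and we turn to its proof.

\begin{lem}[Cusp flips]\label{lem:flip}
For a 2-dualizable 0-cell:
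\begin{enumerate}
\item\label{it:flip1} $\eta_e$ equals the composite
\[
u\cut v,\ \ r\cut s\ \xto{z,\ w}\ u\,e\,c\,v,\ \ r\,e^*c^*s\ \xto{\epsilon_c}\ u\,e\,s,\ \ r\,e^*v;
\]
\item\label{it:flip2} $\epsilon_c$ equals the composite
\[
u\cut c^*s,\ \ r\cut c\,v\ \xto{\eta_e}\ u\,e\,c\,v,\ \ r\,e^*c^*s\ \xto{z^{-1},\ w^{-1}}\ u\,v,\ \ r\,s .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:flip1} By (D2), it suffices to apply the composite to the two inputs of a box $e$, follow it with $\epsilon_e$, and obtain the identity. This gives
\[
e\xto{e\,w}e\,e^*c^*\xto{z\,e\,e^*c^*}e\,c\,e\,e^*c^*\xto{\epsilon_c,\ \epsilon_e}e .
\]
By \eqref{eq:swallow} we may replace $z\,e$ with $e\,z'$. Then everything after the first arrow is $e\,w^{-1}$, by \eqref{eq:winv}.

\eqref{it:flip2} By (D2), it suffices to check that the following is the identity:
\[
c\xto{\eta_c,\ \eta_e}e^*c^*c\,e\,c\xto{e^*c^*c\,z^{-1}}e^*c^*c\xto{w^{-1}c}c .
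\]
By \eqref{eq:swallow} we may replace $c\,z^{-1}$ with $(z')^{-1}c$. Then everything before the last arrow is $w\,c$, by \eqref{eq:w}.
\end{proof}

\begin{prop}[Exchange of saddles]\label{prop:exchange}
Let $A$ and $B$ be 2-dualizable. For any 1-cells $M\in\sB(A,B)$, $K\in\sB(B,A)$, $N\in\sB(A^\vee,B^\vee)$ and $L\in\sB(B^\vee,A^\vee)$, the diagram
\[
\begin{tikzcd}[column sep=large]
\lp{c_A\,M\,K\,c_A^*\,L\,N}\ar[r,"\eta_{e_A}"]\ar[dd,"\eta_{e_B}"']
&\lp{c_A\,M\,K\,e_A}\lp{e_A^*\,c_A^*\,L\,N}\ar[d,"\theta\otimes\theta'"]\\
&\lp{c_B\,K\,M\,e_B}\lp{e_B^*\,c_B^*\,N\,L}\ar[d,"\epsilon_{c_B}"]\\
\lp{c_A\,M\,e_B\,N}\lp{e_B^*\,K\,c_A^*\,L}\ar[r,"\epsilon_{c_A}"']
&\lp{e_B^*\,K\,M\,e_B\,N\,L}
\end{tikzcd}
\]
commutes. Here $\eta_{e_A}$ acts at $K\cut c_A^*$ and $N\cut c_A$, and $\eta_{e_B}$ acts at $M\cut K$ and $L\cut N$.
\end{prop}

\begin{proof}
Apply $z_B$ at $M\cut K$ and $w_B$ at $L\cut N$ in the top left corner. The result is the loop
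\[
Y=\quad
\begin{tikzcd}[row sep=tiny]
&M\ar[r]&e_B&c_B\ar[l]\ar[r]&K\ar[dr]&\\
c_A\ar[ur]\ar[dr]&&&&&c_A^*\\
&N\ar[r]&c_B^*&e_B^*\ar[l]\ar[r]&L\ar[ur]&
\end{tikzcd}
\]
drawn here with the directions of its wires. There is no directed path from $c_A$ to $c_A^*$ or from $c_B$ to $c_B^*$, so $Y$ has sites for both $\epsilon_{c_A}$ and $\epsilon_{c_B}$.

By Lemma~\ref{lem:flip}\eqref{it:flip1} for $B$, the route through the bottom left corner is
\[
z_B,\ w_B,\ \epsilon_{c_B},\ \epsilon_{c_A}.
\]
By \eqref{eq:theta} and \eqref{eq:thetap}, the other route is $\eta_{e_A},\,z_B,\,w_B,\,z_A^{-1},\,w_A^{-1},\,\epsilon_{c_B}$. The moves $z_B$ and $w_B$ are thin, so they can be done first. The next three moves are then $\eta_{e_A},\,z_A^{-1},\,w_A^{-1}$, within the site $\{c_A^*,c_A\}$ of $Y$. By Lemma~\ref{lem:flip}\eqref{it:flip2} for $A$, this route is
\[
z_B,\ w_B,\ \epsilon_{c_A},\ \epsilon_{c_B}.
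\]

It remains to show that the two counits commute on $Y$. Contracting both sites would create a directed cycle through $N$ and $K$, so we first break it by applying $z_A$ on the wire leaving $K$. This move is invertible, and it commutes with both counits because it is thin. It therefore suffices to prove commutativity after making it. But then no directed path runs from $c_B$ to $c_A^*$. The two sites can be contracted at once, and Lemma~\ref{lem:circuits} applies.
\end{proof}

We can now prove the pairing theorem of \cite[\S6]{CP}.

\begin{thm}\label{thm:pairing}
Let $A$ and $B$ be 2-dualizable, let $M\in\sB(A,B)$ and $N\in\sB(A^\vee,B^\vee)$ be right dualizable, and let $f\colon M\to M$ and $g\colon N\to N$ be 2-cells. Then $c_A\odot(M\otimes N)\odot\Gamma\odot e_B$ is dualizable in $\sB(I,I)$, and
\[
\tr\bigl(\id_{c_A}\odot(f\otimes g)\odot\id_\Gamma\odot\id_{e_B}\bigr)
=\pair_B\circ\bigl(\tr(f)\otimes\tr(g)\bigr)\circ\copair_A .
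\]
\end{thm}

\begin{proof}
Take $K=M^*$ and $L=N^*$ in Proposition~\ref{prop:exchange}. Precompose its diagram with
\[
\varnothing\xto{\eta_{c_A}}\lp{c_A\,c_A^*}\xto{\eta_M,\ \eta_N,\ f,\ g}\lp{c_A\,M\,M^*c_A^*\,N^*N}
\]
and postcompose it with
\[
\lp{e_B^*\,M^*M\,e_B\,N\,N^*}\xto{\epsilon_M,\ \epsilon_N}\lp{e_B^*\,e_B}\xto{\epsilon_{e_B}}\varnothing .
\]
The moves $\eta_M,\eta_N,f,g,\epsilon_M,\epsilon_N$ are thin. Hence the two routes can be reordered as
\begin{gather*}
(\eta_{c_A},\,\eta_M,\,\eta_N,\,\eta_{e_B}),\quad(f,\,g),\quad(\epsilon_{c_A},\,\epsilon_M,\,\epsilon_N,\,\epsilon_{e_B}),\\
(\eta_{c_A},\,\eta_{e_A}),\quad(\eta_M,\,f,\,\theta,\,\epsilon_M),\quad(\eta_N,\,g,\,\theta',\,\epsilon_N),\quad(\epsilon_{c_B},\,\epsilon_{e_B}).
\end{gather*}
By (D1), the outer groups in the first line are the unit and counit that make $\lp{e_B^*\,M^*c_A^*\,N^*}$ dual to $\lp{c_A\,M\,e_B\,N}=c_A\odot(M\otimes N)\odot\Gamma\odot e_B$. So the first line is the left side of the formula. The four groups in the second line are $\copair_A$, $\tr(f)$, $\tr(g)$ and $\pair_B$.
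\end{proof}

\section{Serre duality and the Riemann-Roch theorem}\label{sec:serre}

For $N\in\sB(B,A)$, the \textbf{Serre dual} in the sense of \cite[\S7]{CP} is the arc
\[
N^\vee=c_B\,N\,e_A\in\sB(A^\vee,B^\vee).
\]
A 2-cell $g\colon N\to N$ induces $g^\vee\colon N^\vee\to N^\vee$. If $A$ and $B$ are 2-dualizable and $N$ is right dualizable, then $N^\vee$ is right dualizable by (D1).

The 0-cell $A^\vee$ is itself 2-dualizable, with dual $A$: compose $c$ and $e$ with $\Gamma$, and exchange $z$ and $z'$. In part \eqref{it:main2} below we allow any witnesses for the 2-dualizability of $A^\vee$ and $B^\vee$ with duals $A$ and $B$. They are used there to form $g^\vee$, and to form the right side as in \S\ref{sec:two}.

\begin{thm}[{The main theorem of \cite{CP}}]\label{thm:main}
Let $A$ and $B$ be 2-dualizable 0-cells of a symmetric monoidal bicategory $\sB$. Let $M$ and $N$ be right dualizable 1-cells, with $M\in\sB(A,B)$, and let $f\colon M\to M$ and $g\colon N\to N$ be 2-cells.
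\begin{enumerate}
\item\label{it:main1} If $N\in\sB(B,A)$, then
\[
\tr\sh{f\odot g}=\pair_B\circ\bigl(\tr(f)\otimes\tr(g^\vee)\bigr)\circ\copair_A .
\]
\item\label{it:main2} If $N\in\sB(A^\vee,B^\vee)$, then
\[
\tr\sh{f\odot g^\vee}=\pair_{B^\vee}\circ\bigl(\tr(g)\otimes\tr(f)\bigr)\circ\copair_{A^\vee} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
For \eqref{it:main1} and \eqref{it:main2} respectively, consider the isomorphisms
\begin{align*}
\sh{M\odot N}=\lp{c_A\,M\,N\,e_A}&\xto{z_B}\lp{c_A\,M\,e_B\,c_B\,N\,e_A}=c_A\odot(M\otimes N^\vee)\odot\Gamma\odot e_B,\\
\sh{M\odot N^\vee}=\lp{c_A\,M\,e_{B^\vee}N\,c_{A^\vee}e_A}&\xto{z_A^{-1}}\lp{c_{A^\vee}M\,e_{B^\vee}N}=c_{A^\vee}\odot(N\otimes M)\odot\Gamma\odot e_{B^\vee}.
\end{align*}
Both commute with the thin moves $f$ and $g$, and trace is invariant under conjugation. Now apply Theorem~\ref{thm:pairing} to $(A,B,f,g^\vee)$ in the first case, and to $(A^\vee,B^\vee,g,f)$ in the second.
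\end{proof}

\begin{rmk}\label{rmk:choices}
The traces may be computed with any witnesses. Given two choices for a 0-cell, inserting $\tilde z$ and then removing $z$ is a natural isomorphism $\lp{c\,P\,e}\to\lp{\tilde c\,P\,\tilde e}$. These isomorphisms intertwine the two versions of \eqref{eq:theta}. Indeed, on either route around the square we may perform the thin move $\tilde z_B$ first and then cancel an insertion against a removal, leaving $\tilde z_B$ followed by $z_A^{-1}$. So they also intertwine the traces.
\end{rmk}

\begin{example}
In the derived bicategory of dg-$k$-algebras and bimodules, $A^\vee=A^\op$, both $c$ and $e$ are the diagonal bimodule, and the shadow is Hochschild homology. Smooth and proper algebras are 2-dualizable \cite{CPit}, and perfect bimodules between them are right dualizable. Remark~\ref{rmk:choices} identifies $\lp{e_A^*c_A^*}$ with $\HH(A^\op)$ compatibly with traces, so Theorem~\ref{thm:main}\eqref{it:main1} gives Theorem~\ref{thm:intro}.

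When $A=k$ the copairing is trivial, and the trace of $f\otimes_Bg$ on $M\otimes_BN$ is the pairing of a class in $\HH_0(B)$ with a class in $\HH_0(B^\op)$. For the comparison of this pairing with those defined by Shklyarov and Petit, see \cite[\S8]{CP}.
\end{example}

\end{document}
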